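\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{definition}{{\sc Definition}}
\newenvironment{proof}{\noindent{\em Proof\/}:\enspace}{\hfill$\blacksquare$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\win}{\operatorname{win}}
\newcommand{\LBB}{L^{\mathrm{BB}}}
\newcommand{\LND}{L^{\mathrm{ND}}}
\newcommand{\LEF}{L^{\mathrm{EFF}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}

\title{\bf Exact Budget Balance at Exponentially Small Cost\\ in Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We ask how much welfare a strategyproof mechanism must give up when $m$ items are divided among $n$ agents with {\em arbitrary} valuations and no money may enter or leave the group. For one item, the loss is known to be exponentially small in $n$. For general combinatorial auctions, the best guarantee we know of is a loss of $1/n$, obtained by excluding a random {\em sink} agent who collects the payments. We show that sinks can be chosen with {\em negative} probabilities in such a way that the result is still a valid, strategyproof, exactly budget-balanced randomized mechanism. Its loss is $O(\frac1n e^{-n/(24m)})$.

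We then determine the optimal loss for all $n$ and $m$, up to absolute constants in the exponent. It is $\frac1n\exp(-\Theta(ns/m))$, where $s$ is essentially the smallest size at which there are $n$ different bundles. For every fixed number of items it is $2^{-n+O(\log n)}$. The lower bounds hold for all randomized strategyproof mechanisms, including those that burn money.

Finally, we show that the best deterministic efficient mechanism without a deficit burns an $\exp(-\Theta(ns/m))$ fraction of the welfare, and that individual rationality rules out exponential convergence as soon as there are two items.
\end{abstract}

\noindent{\sc JEL Codes: D44, D71, D82}

\medskip
\noindent{\sc Keywords}: combinatorial auctions; budget balance; sink mechanisms; VCG redistribution; Green-Laffont impossibility.

\section{Introduction}

Suppose that several laboratories jointly own a set of instruments and must decide who will use which of them next month. A laboratory may have no use for the microscope unless it also gets the cryostat, and only its own members know what the pair is worth. An auction could elicit this information, but there is no seller. Whatever one laboratory pays should go to the others, and any money that leaves the group is wasted. The same situation arises when heirs divide an estate or when airlines share a set of landing slots.

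The Vickrey-Clarke-Groves (VCG) mechanism \citep{Vickrey,Clarke,Groves} finds the best allocation truthfully, but its revenue can be as large as the entire welfare. By the impossibility result of \citet{GL}, efficiency, strategyproofness, and budget balance are in general incompatible. The classical remedy is to pick one agent as a {\em sink}: her report is ignored, VCG is run among the others, and she receives the revenue. A uniformly random sink loses at most a $1/n$ fraction of the optimal welfare.

With a single item one can do much better. \citet{LMS} give a strategyproof, budget-balanced mechanism that converges to efficiency exponentially fast in $n$. If money may be burned, exponential convergence is possible even with the efficient allocation \citep{Moulin,GC09}. These constructions depend on sorting the bids, and their known extensions require the items to be substitutes. To our knowledge it has remained open whether anything better than the random sink is possible in general combinatorial auctions, and what the best rate is. This paper answers both questions.

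\subsection{Contributions of this paper}

Our starting point is the work of \citet{NS} on unrestricted public decisions. They prove that a deterministic, neutral, strategyproof, budget-balanced mechanism must have a sink, by chaining the budget equations over a cube of profiles in which each agent has two types. They then study lotteries over sinks. We use both parts of this idea.

In Section~\ref{sec:upper} we replace the lottery over sinks by a {\em signed} combination of sink mechanisms. Budget balance is preserved because it is a linear condition. We show that feasibility and strategyproofness are preserved too, provided that certain families of participant sets, which we call {\em cells}, have nonnegative total weight (Theorem~\ref{thm:signed}). We then give explicit weights with this property that put almost all the probability on the efficient allocation (Theorems~\ref{thm:weights} and~\ref{thm:upper}). In Section~\ref{sec:lower} we make the cube argument quantitative and obtain matching lower bounds for all randomized mechanisms (Theorem~\ref{thm:lower}).

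To state the outcome, define
\begin{equation}\label{eq:s}
s=s(n,m)=\text{the least } s\in\{1,\dots,m\}\text{ with }(em/s)^s\ge n,
\end{equation}
and let $s=m$ if there is no such number. For all $n\ge2$ and $m\ge1$, the smallest worst-case loss $\LBB(n,m)$ of a strategyproof, budget-balanced mechanism satisfies
\[
\frac{1}{80n}\,2^{-400\,ns/m}\ \le\ \LBB(n,m)\ \le\ \frac{89}{n}\,e^{-ns/(288m)}.
\]
We have not optimized the constants. In particular:
\begin{itemize}
\item If $n=O(m)$, the loss is $\Theta(1/n)$, so the random sink is optimal up to a constant factor.
\item If $m\le n\le m^{O(1)}$, the loss is $\frac1n\exp(-\Theta(n/m))$.
\item If $n\ge 2^{\Omega(m)}$, the loss is $\exp(-\Theta(n))$.
\end{itemize}
For fixed $m$ we also find the exact exponent: the loss is $2^{-n+O(\log n)}$. Thus any fixed number of items with arbitrary complementarities has the same exponential rate as a single item.

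Section~\ref{sec:eff} turns the same weights into a deterministic, efficient mechanism that never runs a deficit. It burns an $\exp(-\Theta(ns/m))$ fraction of the welfare, which is again optimal up to the constants (Theorem~\ref{thm:eff}). Like \citet{NS}, we do not impose individual rationality in these results. Section~\ref{sec:ir} shows why: with two items, it already forces a loss of $\Omega(1/(n\log n))$ (Theorem~\ref{thm:ir}). The body of the paper explains the arguments, and the appendix contains the full proofs.

\subsection{Relationship to the literature}

One line of work keeps the allocation efficient and returns as much VCG revenue as possible \citep{Bailey,Cavallo}. Worst-case optimal mechanisms are known for identical items with unit demand \citep{Moulin} or nonincreasing marginal values \citep{GC09}, and for heterogeneous items with unit demand \citep{GN,Guo12}. \citet{Guo11} gives an asymptotically optimal mechanism for gross substitutes. We know of no such guarantee when items can be complements. In fact, \citet{GC09} show that an individually rational mechanism then cannot guarantee to return any fraction of the revenue. \citet{Guo26} reviews this literature and proves a slowly vanishing loss for the public project problem, using the same measure of loss as ours.

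A second line gives up some efficiency. The sink goes back to \citet{GL}. Its randomized form was studied by \citet{Faltings}, and \citet{GNCGJ} proved welfare guarantees for it in general settings. \citet{GC14} and \citet{deClippel} use inefficient allocations of identical items to reduce waste. The closest earlier result is that of \citet{LMS}, whose single-item mechanism is optimal among {\em ranking} mechanisms and is also individually rational. \citet{Long} extends the ranking approach to identical items. Our upper bounds allow arbitrary valuations, and our lower bounds are not confined to a class of mechanisms, even for one item.

Several of our tools have precedents. Alternating combinations of smaller economies appear in the {\em payments} of \citet{GC09} and \citet{Guo12}. What is new here is their use in the {\em allocation}, where they must produce probabilities and preserve incentives. The alternating sum over a cube of profiles is classical \citep{Walker}, and Lemma~\ref{lem:envelope} is an approximate form of the envelope argument of \citet{Holmstrom}. The branching in Lemma~\ref{lem:branch} is in the spirit of the switching lemma of \citet{Hastad}. Our hard instances combine a parity version of the tribes function of \citet{BL} with a sum-of-squares device in the style of \citet{Behrend}.

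\section{Model and definitions}

There are agents $N=\{1,\dots,n\}$, with $n\ge2$, and items $M=\{0,\dots,m-1\}$, with $m\ge1$. A {\em valuation} is a monotone function $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. Let $V$ be the set of all valuation profiles. An {\em allocation} $x=(x_1,\dots,x_n)$ consists of disjoint bundles, and $X$ is the set of allocations. The {\em winners} of $x$ are $\win(x)=\{i:x_i\ne\emptyset\}$, so there are at most $m$ of them. We write $v(x)=\sum_iv_i(x_i)$ for the welfare of $x$ and $W(v)=\max_xv(x)$ for the optimal welfare.

A {\em mechanism} $\langle f,\mathbf p\rangle$ consists of a lottery $f:V\to\Delta X$ and payments $p_i:V\to\mathbb R$. The truthful utility of agent $i$ is $u_i(v)=\E_{x\sim f(v)}v_i(x_i)-p_i(v)$.

\begin{definition}[Strategyproofness]
A mechanism is {\em strategyproof} if, for all $v\in V$, all $i\in N$, and all $v'=(v_i',v_{-i})\in V$, we have $u_i(v)\ge\E_{x\sim f(v')}v_i(x_i)-p_i(v')$.
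\end{definition}

\begin{definition}[Budget Balance]
A mechanism is {\em budget balanced} if $\sum_ip_i(v)=0$ for all $v$. It is {\em non-deficit} if $\sum_ip_i(v)\ge0$ for all $v$.
\end{definition}

Agents are risk neutral. The payments do not depend on the outcome of the lottery, so budget balance holds for every realization.

\begin{definition}[Efficiency and Individual Rationality]
A mechanism is {\em efficient} if $\E_{x\sim f(v)}v(x)=W(v)$ for all $v$. It is {\em individually rational} if $u_i(v)\ge0$ for all $i$ and $v$.
\end{definition}

\begin{definition}[Loss]
The {\em loss} of a non-deficit mechanism is the smallest $\varepsilon\in[0,\infty]$ such that $\sum_iu_i(v)\ge(1-\varepsilon)W(v)$ for all $v\in V$.
\end{definition}

This measure, which follows \citet{Moulin}, counts both misallocation and burned money. A non-deficit mechanism with finite loss $\varepsilon$ satisfies
\begin{equation}\label{eq:sandwich}
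(1-\varepsilon)W(v)\ \le\ \sum_iu_i(v)\ \le\ \E_{x\sim f(v)}v(x)\ \le\ W(v).
\end{equation}
Let $\LND(n,m)$ be the infimum of the loss over strategyproof, non-deficit mechanisms. Let $\LBB(n,m)$ and $\LEF(n,m)$ be the infima over those that are also budget balanced and efficient, respectively. Both are at least $\LND(n,m)$.

We fix a rule for ties. Let $\tau(x)=\sum_{j\in M}o_j(x)(n+1)^j$, where $o_j(x)$ is the agent who gets item $j$, or $0$ if nobody does. Write $y\succ_vx$ if $(v(y),\tau(y))$ is lexicographically larger than $(v(x),\tau(x))$. This is a strict total order on $X$. For $S\subseteq N$, let $x^S(v)$ be the $\succ_v$-best allocation whose winners all lie in $S$, and let $W_S(v)$ be its welfare. Both depend only on the valuations of the agents in $S$.

\section{Randomized, strategyproof, budget-balanced mechanisms}\label{sec:upper}

For $S\subsetneq N$, the {\em sink mechanism with participants $S$} chooses $x^S(v)$, charges the participants their Clarke taxes, and divides the revenue among the sinks $N\setminus S$:
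\[
p_i^S(v)=W_{S\setminus\{i\}}(v)-\sum_{j\ne i}v_j(x_j^S(v))\quad(i\in S),\qquad
p_i^S(v)=-\frac{1}{n-|S|}\sum_{j\in S}p_j^S(v)\quad(i\notin S).
\]
It is strategyproof, budget balanced, and individually rational. Removing the sinks from an optimal allocation shows that
\begin{equation}\label{eq:remove}
W(v)-W_S(v)\le\sum_{i\notin S}v_i(x_i^N(v)).
\end{equation}
So the {\em random sink}, which picks $S$ uniformly among the sets of size $n-1$, has loss at most $1/n$. No fixed lottery over the sets $S\subsetneq N$ does better, since some agent is a sink with probability at least $1/n$ and she may be the only one who values the items.

\subsection{Signed sink mechanisms}

Many sets $S$ lead to the same allocation. A negative weight on one of them can therefore be offset by positive weights on the others. To preserve incentives, the offset must work for a truthful report and a false report simultaneously.

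\begin{definition}[Cell]
A {\em cell} is a family of the form
\[
\cC(v,v',x,x')=\{S\subseteq N:\ x^S(v)=x,\ x^S(v')=x'\},\qquad v,v'\in V,\quad x,x'\in X.
\]
\end{definition}

For fixed $v$ and $v'$, the cells partition $2^N$. For a function $\alpha$ on $2^N$ and a family $\cC$, we write $\alpha(\cC)=\sum_{S\in\cC}\alpha(S)$.

\begin{definition}[Signed Sink Mechanism]
Weights $\alpha:2^N\to\mathbb R$ are {\em admissible} if they sum to $1$, give weight $0$ to the set $N$, and satisfy $\alpha(\cC)\ge0$ for every cell $\cC$. The corresponding {\em signed sink mechanism} chooses allocation $x$ with probability $\alpha(\cC(v,v,x,x))$ and charges $p_i(v)=\sum_{S\subsetneq N}\alpha(S)\,p_i^S(v)$.
\end{definition}

\begin{theorem}[Signed Sinks]\label{thm:signed}
Every signed sink mechanism is well defined, strategyproof, and budget balanced. Its expected welfare at $v$ is $\sum_S\alpha(S)W_S(v)$.
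\end{theorem}

The reason is that an agent's gain from telling the truth in the sink mechanism with participants $S$ is nonnegative and depends on $S$ only through a cell.

\subsection{Choosing the weights}

For a real number $z$, let
\[
\mu_z(S)=(1-z)^{|S|}z^{\,n-|S|}.
\]
These weights sum to $1$. For $z\in[0,1]$ they describe making each agent a sink independently with probability $z$. We also use them for $z=-t<0$. The weight of having no sink is then $(1+t)^n$, which is huge, while the total weight of every cell turns out to be small in comparison. Subtracting a tiny multiple of $\mu_{-t}$ from the VCG mechanism therefore cancels the event that there is no sink, and hardly changes the lottery. A tiny multiple of a true distribution $\mu_q$ restores nonnegativity on the cells.

The construction has an integer parameter $r\in\{0,\dots,m\}$. Call a bundle {\em small} if it has between $1$ and $r$ items, and put
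\[
b=\sum_{j=1}^r\binom mj,\qquad k=\max\Big\{1,\Big\lfloor\frac m{r+1}\Big\rfloor\Big\},\qquad D=2(mb+k).
\]
Thus there are $b$ small bundles, and at most $k$ winners have bundles that are not small. On a first reading one may take $r=0$, so that $b=0$ and $k=m$.

\begin{theorem}[Admissible Weights]\label{thm:weights}
Suppose that $n\ge D$, and that $0<t\le q<1$ satisfy
\begin{equation}\label{eq:tq}
t(1+t)^{k-1}\le q(1-q)^{k-1}.
\end{equation}
Put $\rho=(1+t)/(1-q)$, $\Lambda=\rho^D$, and $\gamma=(1+t)^n-\Lambda(1-q)^n$. Let $\delta_N$ be the unit weight on the set $N$. Then
\begin{equation}\label{eq:alpha}
\alpha=\frac{\gamma\,\delta_N+\Lambda\,\mu_q-\mu_{-t}}{\gamma+\Lambda-1}
\end{equation}
is admissible, and its signed sink mechanism has loss at most $2q\Lambda/((1+t)^n-1)$.
\end{theorem}

The heart of the proof is the inequality $|\mu_{-t}(\cC)|\le\Lambda\mu_q(\cC)$ for every cell. We obtain it in two steps.
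\begin{enumerate}
\item For each small bundle, only its $m$ highest bidders in $S$ can win it. After conditioning on these bidders, membership in a cell says that $S$ contains certain winners and contains no coalition of at most $k$ further agents that could improve the allocation.
\item For such a family, we branch on the first missing member of a forbidden coalition. Condition~\eqref{eq:tq} compares the two weights at each branch.
\end{enumerate}
Suitable parameters now give our upper bounds.

\begin{theorem}[Exponentially Small Loss]\label{thm:upper}
For all $n\ge2$ and $m\ge1$, each of the following numbers is an upper bound on the loss of some signed sink mechanism, and hence on $\LBB(n,m)$:
\[
\text{\em(a) }\ \frac{89}{n}\,e^{-n/(24m)},\qquad
\text{\em(b) }\ \frac{89}{n}\,e^{-ns/(288m)},\qquad
\text{\em(c) }\ 8\,(2n)^{m2^{m+1}}\,2^{-n}.
\]
\end{theorem}

\section{Lower bounds for unrestricted mechanisms}\label{sec:lower}

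Could a mechanism of a different kind do better, perhaps by combining misallocation with money burning? The next result shows that it could improve only the constants.

\begin{theorem}[Unimprovability]\label{thm:lower}
For all $n\ge2$ and $m\ge1$,
\[
\LND(n,m)\ge\max\Big\{\frac{2^{-400\,ns/m}}{80n},\ \frac{2^{-n}}{20n}\Big\},\qquad
\LEF(n,m)\ge\max\Big\{\frac{2^{-400\,ns/m}}{3},\ \frac{n-1}{2^{n-1}}\Big\}.
\]
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item In a nearly efficient strategyproof mechanism, a change in one agent's type changes her utility by nearly the same amount as it changes $W$.
\item Summing the budget equations with alternating signs over a cube of profiles then shows that the alternating average of $W$ must be small.
\item We build a cube on which this average has magnitude $2^{-T}$, with $T=O(1+ns/m)$. The agents form $T$ teams. A team can be served completely only if its members' types have even parity, and the items are arranged so that members of different teams cannot complete one another.
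\end{enumerate}
Together with Theorem~\ref{thm:upper}, this proves the bounds on $\LBB$ announced in the introduction. The same bounds hold for $\LND$, so permission to burn money does not change the rate.

\section{Deterministic, efficient, non-deficit mechanisms}\label{sec:eff}

A group may insist on the efficient allocation and accept some burned money. The expected welfare of a signed sink mechanism is close to $W$, and it is a sum of terms each of which ignores at least one agent. That is exactly what is needed to build the payments of a Groves mechanism.

\begin{theorem}[Redistribution with Complements]\label{thm:eff}
If a signed sink mechanism has loss at most $\varepsilon$, then some deterministic, efficient, strategyproof, non-deficit mechanism has loss at most $n\varepsilon$. Consequently,
\[
\tfrac13\,2^{-400\,ns/m}\le\LEF(n,m)\le89\,e^{-ns/(288m)},
\]
and $\LEF(n,m)=2^{-n+O(\log n)}$ for every fixed $m$.
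\end{theorem}

In particular, the burned fraction tends to zero whenever $n/m\to\infty$, and it stays bounded away from zero when $n=O(m)$.

\section{Individual rationality}\label{sec:ir}

A signed sink mechanism may leave an agent with negative utility. For one item, exponential convergence is compatible with individual rationality \citep{LMS}. Two complementary items are enough to destroy this compatibility.

\begin{theorem}[Cost of Individual Rationality]\label{thm:ir}
Let $m\ge2$. Every strategyproof, non-deficit, individually rational mechanism has loss at least $1/(200\,n\ln n)$. If it is also efficient, its loss is $1$.
\end{theorem}

The statement about efficient mechanisms is essentially the observation of \citet{GC09} mentioned earlier. The first statement extends it to all randomized allocation rules. It shows that the random sink is within a factor $O(\log n)$ of the best individually rational mechanism.

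\section{Summary and future research}

We determined the welfare cost of budget balance in combinatorial auctions with arbitrary valuations, up to constants in the exponent for all $n$ and $m$, and with the exact exponent for fixed $m$. Signed combinations of sink mechanisms attain this rate, and the alternating sum over a cube of profiles shows that no mechanism can beat it.

We have not identified the constant in the exponent when $m$ grows with $n$, or the exactly optimal mechanism for given $n$ and $m$. A logarithmic gap remains under individual rationality. Our mechanisms are explicit, but their definition involves winner determination for all sets of agents, and we make no claim about running time. It would be interesting to know for which classes of valuations they can be implemented in polynomial time.

\appendix
\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:signed}}

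\begin{proof}
The numbers $\alpha(\cC(v,v,x,x))$, for $x\in X$, are nonnegative and sum to $1$, so they form a lottery. The expectation of any function $g$ on $X$ under this lottery is $\sum_S\alpha(S)g(x^S(v))$. This gives the formula for the welfare. The payments sum to zero because those of each sink mechanism do.

Let agent $i$ have valuation $v_i$, and let $v'=(v_i',v_{-i})$. In the sink mechanism with participants $S\subsetneq N$, her utility from reporting $v_i$ exceeds her utility from reporting $v_i'$ by
\[
v(x^S(v))-v(x^S(v')).
\]
For $i\in S$ this holds because her utility from reporting $v_i'$ is $v(x^S(v'))-W_{S\setminus\{i\}}(v)$. For $i\notin S$ her report affects nothing, and both quantities are zero. Since $\alpha(N)=0$, the corresponding difference in the signed sink mechanism is
\[
\sum_S\alpha(S)\big[v(x^S(v))-v(x^S(v'))\big]=\sum_{x,x'\in X}\alpha(\cC(v,v',x,x'))\,\big[v(x)-v(x')\big].
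\]
If the cell $\cC(v,v',x,x')$ contains a set $S$, then both $x$ and $x'$ have their winners in $S$, and $x$ is optimal for $v$ among such allocations. Hence $v(x)\ge v(x')$, and every term on the right is nonnegative.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:weights}}

We first prove two lemmas, under the hypotheses of the theorem. For a finite set $G$ and $S\subseteq G$, let $\mu_z^G(S)=(1-z)^{|S|}z^{|G|-|S|}$.

\begin{lemma}[Branching]\label{lem:branch}
Let $\cH$ be a family of subsets of $G$, each of size at most $k$. Let $\cI$ be the family of subsets of $G$ that contain no member of $\cH$. Then $|\mu_{-t}^G(\cI)|\le\mu_q^G(\cI)$.
\end{lemma}

\begin{proof}
We use induction on $|G|$. If $\cH$ is empty, both sides are $1$. If $\emptyset\in\cH$, both sides are $0$. These cases include $G=\emptyset$.

Otherwise pick $\{g_1,\dots,g_l\}\in\cH$, where $1\le l\le k$. Every set in $\cI$ misses one of these elements. The sets in $\cI$ whose first missing element is $g_j$ are exactly the sets $\{g_1,\dots,g_{j-1}\}\cup S'$, where $S'\subseteq G_j=G\setminus\{g_1,\dots,g_j\}$ contains no member of
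\[
\cH_j=\{H\setminus\{g_1,\dots,g_{j-1}\}:\ H\in\cH,\ g_j\notin H\}.
\]
Let $\cI_j$ be the family of these sets $S'$. For every real $z$,
\[
\mu_z^G(\cI)=\sum_{j=1}^lz(1-z)^{j-1}\,\mu_z^{G_j}(\cI_j).
\]
Since $\rho>1$, condition~\eqref{eq:tq} implies $t(1+t)^{j-1}\le q(1-q)^{j-1}$ for all $j\le k$. The triangle inequality and the induction hypothesis complete the proof.
\end{proof}

\begin{lemma}[Domination on Cells]\label{lem:cell}
Every cell $\cC$ satisfies $|\mu_{-t}(\cC)|\le\Lambda\,\mu_q(\cC)$.
\end{lemma}

\begin{proof}
Let $\cC=\cC(v,v',x,x')$. For each small bundle $A$, rank the agents in decreasing lexicographic order of $(v_i(A),i)$, and also in decreasing lexicographic order of $(v_i'(A),i)$. This gives $2b$ rankings. For $S\subseteq N$, let $R(S)$ consist of the agents who are among the first $m$ members of $S$ in at least one ranking. Then $|R(S)|\le2mb$.

Fix a value $R$ taken by this map, and let $\cQ=\{S:R(S)=R\}$. These families partition $2^N$, so it suffices to prove the inequality with $\cC\cap\cQ$ in place of $\cC$. We may assume that $\cC\cap\cQ$ is nonempty.

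\smallskip
{\em Step (a): the shape of $\cQ$.} Let $Z$ be the set of agents outside $R$ who, in at least one ranking, are preceded by fewer than $m$ members of $R$. We claim that
\[
\cQ=\{S:\ R\subseteq S\subseteq N\setminus Z\}.
\]
If $R(S)=R$, then $R\subseteq S$. Moreover, each agent in $S\setminus R$ is preceded in every ranking by the first $m$ members of $S$, who lie in $R$. So she is not in $Z$.

Conversely, suppose $R\subseteq S\subseteq N\setminus Z$. No agent in $S\setminus R$ is among the first $m$ members of $S$ in any ranking, so $R(S)=R(R)$. Applying this to one set of $\cQ$ shows that $R(R)=R$, and the claim follows.

\smallskip
{\em Step (b): few winners lie outside $R$.} Call an allocation {\em light} if at most $k$ of its winners lie outside $R$. We claim that $x^S(v)$ and $x^S(v')$ are light for every $S\in\cQ$.

Suppose that $i\in S\setminus R$ receives a small bundle $A$ in $x^S(v)$. At least $m$ members of $S$ precede $i$ in the ranking for $v$ and $A$. There are at most $m-1$ winners other than $i$, so one of these members, say $j$, receives nothing. Moving $A$ from $i$ to $j$ either raises the welfare, or keeps it fixed and raises $\tau$. This contradicts the definition of $x^S(v)$. Hence every winner outside $R$ has at least $r+1$ items, and there are at most $k$ such winners. The same argument applies to $v'$.

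\smallskip
{\em Step (c): reduction to Lemma~\ref{lem:branch}.} Let $B=(\win(x)\cup\win(x'))\setminus R$. Since $\cC\cap\cQ$ is nonempty, Steps (a) and (b) give $B\cap Z=\emptyset$ and $|B|\le2k$.

A set $S\in\cQ$ belongs to $\cC$ if and only if $B\subseteq S$ and no light allocation $y$ with $\win(y)\subseteq S$ satisfies $y\succ_vx$ or $y\succ_{v'}x'$. Necessity is clear. For sufficiency, note that $x$ and $x'$ then have their winners in $S$, and the best such allocations $x^S(v)$ and $x^S(v')$ are light, so they must equal $x$ and $x'$.

Let $G=N\setminus(R\cup B\cup Z)$ and
\[
\cH=\{\win(y)\cap G:\ y\text{ is light},\ \win(y)\cap Z=\emptyset,\text{ and }(y\succ_vx\text{ or }y\succ_{v'}x')\}.
\]
The members of $\cH$ have size at most $k$. With $\cI$ as in Lemma~\ref{lem:branch}, we have shown that $\cC\cap\cQ=\{R\cup B\cup S':S'\in\cI\}$. Therefore
\[
\mu_z(\cC\cap\cQ)=(1-z)^{|R|+|B|}\,z^{|Z|}\,\mu_z^G(\cI).
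\]
Now $|R|+|B|\le D$ and $t\le q$. By Lemma~\ref{lem:branch}, $|\mu_{-t}(\cC\cap\cQ)|\le\rho^D\mu_q(\cC\cap\cQ)$.
\end{proof}

We can now prove the theorem.

\medskip
\begin{proof}
Since $n\ge D$, we have $\gamma=(1-q)^n(\rho^n-\rho^D)\ge0$. The denominator in~\eqref{eq:alpha} is
\[
\Gamma=(1+t)^n-1+\Lambda\big(1-(1-q)^n\big)\ \ge\ (1+t)^n-1\ >\ 0.
\]
The weights sum to $1$ because $\delta_N$, $\mu_q$, and $\mu_{-t}$ each sum to $1$. Also $\Gamma\alpha(N)=\gamma+\Lambda(1-q)^n-(1+t)^n=0$. By Lemma~\ref{lem:cell}, every cell satisfies
\[
0\le(\Lambda\mu_q-\mu_{-t})(\cC)\le2\Lambda\mu_q(\cC).
\]
Hence $\alpha$ is admissible.

The term $\delta_N$ causes no welfare loss. Grouping the sets $S$ by $x^S(v)$, we obtain
\begin{align*}
W(v)-\sum_S\alpha(S)W_S(v)&=\frac1\Gamma\sum_{x\in X}(\Lambda\mu_q-\mu_{-t})(\cC(v,v,x,x))\,\big[W(v)-v(x)\big]\\
&\le\frac{2\Lambda}\Gamma\sum_S\mu_q(S)\big[W(v)-W_S(v)\big]\ \le\ \frac{2\Lambda q}{\Gamma}\,W(v).
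\end{align*}
The last step uses~\eqref{eq:remove} and the fact that each agent is a sink with probability $q$ under $\mu_q$. By budget balance, the total utility equals the expected welfare.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
We first show that, for any $r$ with $24mb\le n$, some signed sink mechanism has loss at most
\begin{equation}\label{eq:rate}
\frac{89}n\,e^{-y/24},\qquad\text{where }y=n/k.
\end{equation}
If $n<3k$, the random sink suffices. It is a signed sink mechanism with nonnegative weights.

Otherwise $D\le n/12+2n/3\le n$. Take $q=1/(2k)$ and $t=1/(5k)$. Condition~\eqref{eq:tq} holds because
\[
t(1+t)^{k-1}\le\frac{e^{1/5}}{5k}\le\frac1{4k}\le q(1-q)^{k-1}.
\]
We have $\ln\rho\le t+(2\ln2)q\le1/k$, so $\Lambda\le e^{D/k}\le e^{2+y/12}$. We also have $\ln(1+t)\ge t/(1+t)\ge1/(6k)$. By Theorem~\ref{thm:weights}, the loss is at most
\[
\frac1k\cdot\frac{e^{2+y/12}}{e^{y/6}-1}=\frac{e^2}n\cdot\frac{y}{4\sinh(y/24)\cosh(y/24)}\le\frac{12e^2}n\,e^{-y/24}.
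\]
Since $12e^2<89$, this proves~\eqref{eq:rate}.

\smallskip
{\em Part (a).} Take $r=0$, so that $b=0$ and $k=m$.

\smallskip
{\em Part (b).} Take $r=\lfloor(s-1)/12\rfloor$. Then $s/12\le r+1\le m$, so $k\le12m/s$ and $y\ge ns/(12m)$. It remains to check that $24mb\le n$. This is trivial if $r=0$, so assume $r\ge1$, that is, $s\ge13$.

The function $\varphi(z)=z\ln(em/z)$ is increasing on $(0,m]$. By~\eqref{eq:s}, $\ln n>\varphi(s-1)\ge s-1\ge12$. Moreover,
\[
\varphi(r)\le\varphi\Big(\frac{s-1}{12}\Big)\le\frac{1+\ln12}{12}\,\varphi(s-1)\le\frac{\ln n}3.
\]
The standard estimate for binomial sums gives $b\le e^{\varphi(r)}$, and $em=e^{\varphi(1)}\le e^{\varphi(r)}$. Hence $24mb\le9n^{2/3}\le n$, because $n^{1/3}>e^4$.

\smallskip
{\em Part (c).} Take $r=m$, so that $k=1$ and $D\le m2^{m+1}$. If $n<D$, the claimed bound exceeds $1$ and the random sink suffices. Otherwise take $t=q=1-1/n$. Then~\eqref{eq:tq} holds, $\rho=2n-1$, and
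\[
(1+t)^n-1=2^n\Big(1-\frac1{2n}\Big)^n-1\ge2^{n-1}-1\ge2^{n-2}.
\]
Theorem~\ref{thm:weights} gives a loss of at most $8(2n)^D2^{-n}$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:lower}}

For $\eta\ge0$, let $\psi(\eta)=3\int_0^1\min\{2,\eta/z\}\,dz$. This function is nondecreasing, $\psi(0)=0$, and $\psi(\eta)=3\eta(1+\ln(2/\eta))$ for $0<\eta\le2$. Call two valuations {\em adjacent} if their difference on every bundle is $-1$, $0$, or $1$.

\begin{lemma}[Approximate Revenue Equivalence]\label{lem:envelope}
Let $v_i^0$ and $v_i^1$ be adjacent, fix $v_{-i}$, and let $v^\lambda=((1-\lambda)v_i^0+\lambda v_i^1,v_{-i})$. Suppose that a strategyproof mechanism has expected welfare at least $W(v^\lambda)-\eta$ at $v^\lambda$ for all $\lambda\in[0,1]$. Then
\[
\big|[u_i(v^1)-u_i(v^0)]-[W(v^1)-W(v^0)]\big|\le\psi(\eta).
\]
\end{lemma}

\begin{proof}
Let $g(\lambda)=\E_{x\sim f(v^\lambda)}[v_i^1(x_i)-v_i^0(x_i)]\in[-1,1]$. By strategyproofness,
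\[
u_i(v^{\lambda'})\ge u_i(v^\lambda)+(\lambda'-\lambda)g(\lambda)\qquad\text{for all }\lambda,\lambda'\in[0,1].
\]
So $u_i(v^\lambda)$ is convex and Lipschitz in $\lambda$ with subgradient $g$, and $u_i(v^1)-u_i(v^0)=\int_0^1g$. Evaluating the lottery $f(v^\lambda)$ at the profile $v^{\lambda'}$ gives
\begin{equation}\label{eq:subgrad}
W(v^{\lambda'})\ge W(v^\lambda)-\eta+(\lambda'-\lambda)g(\lambda).
\end{equation}
The function $W(v^\lambda)$ is a maximum of affine functions with slopes in $\{-1,0,1\}$, so it has at most three linear pieces. Let $[\lambda_0,\lambda_1]$ be a piece with slope $\sigma$, and let $\lambda$ be an interior point. Taking $\lambda'=\lambda_0$ and $\lambda'=\lambda_1$ in~\eqref{eq:subgrad}, and using $|g-\sigma|\le2$, we get
\[
-\min\Big\{2,\frac\eta{\lambda-\lambda_0}\Big\}\le g(\lambda)-\sigma\le\min\Big\{2,\frac\eta{\lambda_1-\lambda}\Big\}.
\]
So the integral of $g-\sigma$ over the piece is at most $\psi(\eta)/3$ in absolute value. Adding over the pieces proves the lemma.
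\end{proof}

A {\em parity cube with $T$ teams and height $\kappa$} consists of a partition of $N$ into $T$ nonempty teams and adjacent valuations $v_i^0,v_i^1$ for each agent, with the following property. For $\beta\in\{0,1\}^n$, the profile $v^\beta=(v_1^{\beta_1},\dots,v_n^{\beta_n})$ has
\[
W(v^\beta)=\begin{cases}\kappa-1&\text{if the bits of every team have an odd sum},\\ \kappa&\text{otherwise}.\end{cases}
\]

\begin{lemma}[Alternating Sum]\label{lem:cube}
If there is a parity cube with $T$ teams and height $\kappa$, then
\[
\LND(n,m)\ge\frac{2^{-T}}{20\,T\kappa}\qquad\text{and}\qquad\LEF(n,m)\ge\frac{2(n-1)}{\kappa}\,2^{-T}.
\]
\end{lemma}

\begin{proof}
For a function $F$ on profiles, let $\widehat F=2^{-n}\sum_\beta(-1)^{\beta_1+\dots+\beta_n}F(v^\beta)$. Constants have alternating average zero, and the indicator that every team is odd factors over the teams. Hence $|\widehat W|=2^{-T}$.

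Take a strategyproof, non-deficit mechanism with finite loss $\varepsilon$, and put $\eta=\varepsilon\kappa$. By convexity, $W\le\kappa$ along every edge of the cube. So~\eqref{eq:sandwich} allows us to apply Lemma~\ref{lem:envelope} to every edge. Pairing the profiles that differ only in $\beta_i$ gives
\[
|\widehat u_i-\widehat W|\le\psi(\eta)/2.
\]
Also by~\eqref{eq:sandwich}, $W-\sum_iu_i$ takes values in $[0,\eta]$ on the cube, so $|\widehat W-\sum_i\widehat u_i|\le\eta/2$. Combining these inequalities,
\begin{equation}\label{eq:alt}
(n-1)\,2^{-T}\le\frac n2\,\psi(\eta)+\frac\eta2.
\end{equation}
If the mechanism is efficient, Lemma~\ref{lem:envelope} applies with error zero. The term containing $\psi$ then disappears, which gives the second bound.

In general,~\eqref{eq:alt} and $n\ge2$ imply $2^{-T}\le\psi(\eta)+\eta/2$. At $\eta_0=2^{-T}/(20T)$ the right side equals
\[
\eta_0\big(3.5+3\ln(40\,T\,2^T)\big)\le17\,T\eta_0<2^{-T}.
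\]
By monotonicity $\eta>\eta_0$, which gives the first bound.
\end{proof}

\begin{lemma}[Teams That Cannot Mix]\label{lem:teams}
Let $\kappa\ge3$ and $d\ge1$ be integers, and let $T=\lceil n/\kappa\rceil$. If $m\ge(3+4d)\kappa$ and $T\le(\kappa-1)^d$, then there is a parity cube with $T$ teams and height $\kappa$.
\end{lemma}

\begin{proof}
Put $\ell=\kappa-1$. We use three kinds of items.
\begin{itemize}
\item There is a {\em position item} for each $j\in\{0,\dots,\ell\}$.
\item There is a {\em link item} $(j,\sigma)$ for each $j\in\mathbb Z_\kappa$ and $\sigma\in\mathbb Z_2$.
\item For each $c\in\{1,\dots,d\}$ there are two separate sets of {\em label items}: a copy $Y_c^+$ of $\{0,\dots,2\ell-2\}$, and a copy $Y_c^-$ of $\{-(\ell-1),\dots,\ell-1\}$.
\end{itemize}
This makes $3\kappa+2d(2\ell-1)\le m$ items. Any remaining items are worthless.

Partition the agents into $T$ nonempty teams of size at most $\kappa$. Give the teams distinct labels $a\in\{0,\dots,\ell-1\}^d$. The team with label $a$ has $\kappa$ {\em roles} $(a,j)$, one for each position $j$, and each role carries a bit. A bundle {\em serves} role $(a,j)$ with bit $\theta$ if it contains all of the following:
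\begin{enumerate}
\item the position item $j$;
\item the link items $(j,\sigma)$ and $(j+1,\sigma+\theta+1)$, for some $\sigma\in\mathbb Z_2$;
\item if $j<\ell$, the items $j+a_c\in Y_c^+$ and $j-a_c\in Y_c^-$, for every $c$;
\item if $j=\ell$, all of $Y_c^+$ except $\{a_c,\dots,a_c+\ell-1\}$ and all of $Y_c^-$ except $\{-a_c,\dots,\ell-1-a_c\}$, for every $c$.
\end{enumerate}
Distribute each team's roles among its members so that everyone has at least one. One designated role of agent $i$ carries the bit $\beta_i$, and her other roles carry the bit $0$. Let $v_i^{\beta_i}(A)$ be the largest number of her roles that can be served by disjoint subsets of $A$. These valuations are monotone. They are adjacent because $\beta_i$ affects only one role. The optimal welfare $W(v^\beta)$ is the largest number of roles that can be served by disjoint bundles, and the position items show that it is at most $\kappa$.

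Suppose that $\kappa$ roles are served. Then there is one role $(a^j,j)$ at each position $j$. Write $a=a^\ell$ and fix $c$. The $\ell$ numbers $j+a_c^j$, for $j<\ell$, are distinct and avoid the items taken at position $\ell$. So they are a permutation of the numbers $j+a_c$, for $j<\ell$. In the same way, the numbers $j-a_c^j$ are a permutation of the numbers $j-a_c$. Comparing the sums in the first permutation, and then the sums of squares in both together, gives
\[
\sum_{j<\ell}a_c^j=\ell a_c\qquad\text{and}\qquad\sum_{j<\ell}(a_c^j)^2=\ell a_c^2.
\]
Hence $\sum_{j<\ell}(a_c^j-a_c)^2=0$. As $c$ was arbitrary, all $\kappa$ roles belong to one team.

The roles of one team require disjoint position items and disjoint label items. Let $\theta_j$ be the bit at position $j$, and let $\sigma_j$ be the choice made there. The link items are disjoint exactly when $\sigma_{j+1}=\sigma_j+\theta_j$ for all $j\in\mathbb Z_\kappa$. This cyclic system has a solution if and only if $\sum_j\theta_j$ is even. If one role is dropped, the remaining equations form a path and always have a solution. So $W(v^\beta)=\kappa$ if some team is even, and $W(v^\beta)=\kappa-1$ otherwise.
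\end{proof}

We can now prove the theorem.

\medskip
\begin{proof}
A parity cube with $T=n$ and $\kappa=1$ always exists. Let every agent be her own team, let $v_i^0(A)$ be $1$ if $A$ contains item $0$ and $0$ otherwise, and let $v_i^1\equiv0$. Lemma~\ref{lem:cube} then gives the bounds $2^{-n}/(20n)$ and $(n-1)/2^{n-1}$.

For the other two bounds, we find a parity cube with
\begin{equation}\label{eq:params}
T\le1+400\,ns/m,\qquad T\kappa\le2n,\qquad\kappa\le n+1.
\end{equation}
Let $\xi=m/s$. If $\xi<400$, the cube just described will do.

Suppose $\xi\ge400$. Then $s<m$, so $(e\xi)^s\ge n$ by~\eqref{eq:s}. Put
\[
d=2s,\qquad\kappa_0=\lfloor\xi/11\rfloor,\qquad\kappa=\min\{\kappa_0,n+1\}\ge3,\qquad T=\lceil n/\kappa\rceil.
\]
We have $(3+4d)\kappa\le11s\kappa_0\le m$. If $\kappa=n+1$, then $T=1\le(\kappa-1)^d$. Otherwise $(\kappa-1)^2\ge(\xi/11-2)^2\ge e\xi$, where we use $\xi\ge400$, and so $(\kappa-1)^d\ge n\ge T$. Thus Lemma~\ref{lem:teams} applies. In both cases $T\le1+n/\kappa_0\le1+12n/\xi$ and $T\kappa\le n+\kappa-1\le2n$, which proves~\eqref{eq:params}.

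By Lemma~\ref{lem:cube} and~\eqref{eq:params},
\[
\LND\ge\frac{2^{-T}}{40n}\ge\frac{2^{-400ns/m}}{80n},\qquad
\LEF\ge\frac{2(n-1)}{n+1}\,2^{-T}\ge\frac{2^{-400ns/m}}3 .
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:eff}}

\begin{proof}
If $\varepsilon>1/n$, the VCG mechanism with Clarke taxes suffices, since its loss is at most $1$. Assume $\varepsilon\le1/n$. Let $\alpha$ be the weights of the signed sink mechanism and let $\Phi(v)=\sum_S\alpha(S)W_S(v)$. By Theorem~\ref{thm:signed}, $\Phi$ is its expected welfare, so $(1-\varepsilon)W\le\Phi\le W$. Define
\[
h_i(v_{-i})=\frac{n-1}{1-\varepsilon}\sum_{S\subseteq N\setminus\{i\}}\frac{\alpha(S)W_S(v)}{n-|S|}.
\]
The right side does not depend on $v_i$. Choose the allocation $x^N(v)$ and charge $p_i(v)=h_i(v_{-i})-\sum_{j\ne i}v_j(x_j^N(v))$. This is a Groves mechanism, so it is efficient and strategyproof.

Each set $S\subsetneq N$ occurs in exactly $n-|S|$ of the functions $h_i$, and $\alpha(N)=0$. Hence
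\[
\sum_ip_i(v)=(n-1)\Big(\frac{\Phi(v)}{1-\varepsilon}-W(v)\Big)\in\Big[0,\ \frac{(n-1)\varepsilon}{1-\varepsilon}\,W(v)\Big].
\]
So the mechanism is non-deficit, and its loss is at most $(n-1)\varepsilon/(1-\varepsilon)\le n\varepsilon$. The remaining statements follow from Theorems~\ref{thm:upper} and~\ref{thm:lower}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:ir}}

\begin{proof}
Let $\varepsilon$ be the loss. Individual rationality gives $\varepsilon\le1$. Say that an agent {\em wants} a bundle if her value is $1$ for its supersets and $0$ for all other bundles. Such a valuation is adjacent to the zero valuation.

All profiles below use only items $0$ and $1$ and have $W\le2$. By~\eqref{eq:sandwich} and Lemma~\ref{lem:envelope}, switching an agent from the zero valuation to a valuation of this kind changes her utility by the change in $W$, up to an error of at most $\omega=\psi(2\varepsilon)$. For an efficient mechanism we may take $\omega=0$. Recall also that utilities are nonnegative and sum to at most $W$.

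Let $v$ be the profile in which agent $1$ wants $\{0,1\}$, agent $2$ wants $\{0\}$, and all others have the zero valuation. Then $W(v)=1$. We show that $u_i(v)\le2\omega$ for every $i$.

If agent $1$'s valuation in $v$ is replaced by zero, then agent $2$ contributes $1$ to the welfare. Her utility is therefore at least $1-\omega$, and that of agent $1$ is at most $\omega$. Restoring agent $1$'s valuation does not change $W$, so $u_1(v)\le2\omega$. Exchanging the two agents in this argument gives $u_2(v)\le2\omega$.

For $j\ge3$, let $v'$ be obtained from $v$ by letting agent $j$ want $\{1\}$. Then $W(v')=2$, and the optimal welfare falls to $1$ if either agent $2$ or agent $j$ is given the zero valuation. Hence $u_2(v')\ge1-\omega$ and $u_j(v')\ge u_j(v)+1-\omega$. These two utilities sum to at most $2$, so $u_j(v)\le2\omega$.

It follows that $1-\varepsilon\le2n\omega$. For an efficient mechanism this gives $\varepsilon=1$. In general it gives $\varepsilon+2n\psi(2\varepsilon)\ge1$. The left side is increasing in $\varepsilon$, and at $\varepsilon_0=1/(200\,n\ln n)$ it equals
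\[
\varepsilon_0+\frac{12\,(1+\ln200+\ln n+\ln\ln n)}{200\ln n}\ \le\ 0.01+\frac{12}{200}\Big(\frac{6.3}{\ln2}+2\Big)<1.
\]
Therefore $\varepsilon>\varepsilon_0$.
\end{proof}

\end{document}
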